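\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\F}{\mathbb F}\newcommand{\ptl}{\partial}\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\lmd}{\lambda}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}\newcommand{\cG}{{\cal G}}\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}\newcommand{\cM}{{\cal M}}\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}\newcommand{\cR}{{\cal R}}\newcommand{\cS}{{\cal S}}
\newcommand{\cW}{{\cal W}}\newcommand{\fk}{\mathfrak}\newcommand{\psp}{\medskip}
\begin{document}

\begin{center}{\Large\bf Oscillator Variations of Harmonic Polynomials\\ in All Degrees}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Luo and Xu proved a local Howe duality, valid below a bound on the degree, for their noncanonical oscillator representations of special linear and orthogonal Lie algebras. We determine what happens in every degree. For $sl(n,\F)$ and $o(2n,\F)$, we decompose each homogeneous subspace into explicit indecomposable modules and find all their submodules. In particular, we obtain the composition series of every space of homogeneous solutions of the variated Laplace equation. We also prove that Howe duality, in the sense of mutual commutants, holds on the whole polynomial algebra and on its tensor powers in a stable range, although complete reducibility fails. For orthogonal Lie algebras we find exactly when this duality holds. In the stable range, the composition multiplicities of the solution spaces are the Verma multiplicities of tilting modules of the dual algebra.
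\end{abstract}

\section{Introduction}

On a Euclidean space of dimension at least three, the harmonic polynomials of each degree form an irreducible module of the orthogonal Lie algebra. Multiplying them by powers of the squared norm decomposes the whole polynomial algebra. This is the simplest instance of Howe duality [Ho1]. Luo and Xu [LX1] varied it by exchanging some multiplication operators with differential operators. For the resulting two-parameter representations of $sl(n,\F)$, $o(2n,\F)$ and $o(2n+1,\F)$, they showed that both assertions survive below an explicit bound on the degree. They called this a local Howe duality.

Less is known above the bound. For $sl(n,\F)$, further irreducible cases and lists of singular vectors appear in [LX1, LX2]. For $o(2n+1,\F)$, irreducibility in every degree was obtained in [LX3] (cf. [Z, Proposition 2]). Later work computed the Gelfand-Kirillov dimensions [B1, B2] and the associated varieties [ZX, Z] of the irreducible modules. To our knowledge, the composition factors of the reducible modules have not been determined. They cannot in general be read off from the singular vectors, as an example in Section 4 shows.

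In this paper we remove the bound on the degree, and we replace the local duality by a global one. We now fix notation and state the results.

The ground field $\F$ has characteristic 0, and $\ol{i,j}=\{i,i+1,...,j\}$. Fix $n\geq2$ and $1\leq n_1\leq n_2\leq n$, and put
$$J_1=\ol{1,n_1},\quad J_2=\ol{n_1+1,n_2},\quad J_3=\ol{n_2+1,n},\qquad d=n_2-n_1.\eqno(1.1)$$
On $\cB=\F[x_1,...,x_n,y_1,...,y_n]$, define
$$(X_i,X_i^*)=(\ptl_{x_i},-x_i)\;\;\mbox{if } i\in J_1,\qquad (X_i,X_i^*)=(x_i,\ptl_{x_i})\;\;\mbox{otherwise},\eqno(1.2)$$
$$(Y_i,Y_i^*)=(\ptl_{y_i},-y_i)\;\;\mbox{if } i\in J_3,\qquad (Y_i,Y_i^*)=(y_i,\ptl_{y_i})\;\;\mbox{otherwise}.\eqno(1.3)$$
We call $x_i$ $(i\in J_1)$ and $y_i$ $(i\in J_3)$ the {\it swapped} variables. The representation of $gl(n,\F)$ in [LX1] is
$$E_{i,j}=X_iX_j^*-Y_jY_i^*.\eqno(1.4)$$
That of $o(2n,\F)$ is spanned by (1.4) and
$$X_iY_j^*-X_jY_i^*,\qquad Y_iX_j^*-Y_jX_i^*.\eqno(1.5)$$
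That of $o(2n+1,\F)$ on $\cB[x_0]$ is spanned by (1.4), (1.5) and
$$X_iX_0^*-X_0Y_i^*,\quad Y_iX_0^*-X_0X_i^*,\qquad\mbox{where } (X_0,X_0^*)=(x_0,\ptl_{x_0}).\eqno(1.6)$$
The variated Laplace operator on $\cB$ and its dual are
$$\cD=\sum_{i=1}^nX_i^*Y_i^*,\qquad \eta=\sum_{i=1}^nX_iY_i.\eqno(1.7)$$

Give the swapped variables degree $-1$ and the others degree 1. For $sl(n,\F)$, let $\cB_\ell$ with $\ell=(\ell_1,\ell_2)\in\mathbb Z^2$ be the subspace of degree $\ell_1$ in $x$ and $\ell_2$ in $y$. For $o(2n,\F)$, let $\cB_\ell$ with $\ell\in\mathbb Z$ be the subspace of total degree $\ell$. In the two cases, set respectively
$$s=\ell_1+\ell_2+d-1,\;\;\ell[j]=(\ell_1-j,\ell_2-j);\qquad s=\ell+d-1,\;\;\ell[j]=\ell-2j.\eqno(1.8)$$
When $n_1<n_2$, the bound in Theorems 1 and 2 of [LX1] is $s\leq0$. Define
$$\cH_\ell=\{f\in\cB_\ell\mid\cD f=0\},\qquad \cQ_\ell=\{f\in\cB_\ell\mid\cD\eta\cD f=0\},\eqno(1.9)$$
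$$\cA_\ell=\eta^s\cH_{\ell[s]}\;\mbox{ if } s>0,\qquad \cA_\ell=0\;\mbox{ if } s\leq0,\qquad \cC_\ell=\cH_\ell/\cA_\ell.\eqno(1.10)$$

The highest weights for $sl(n,\F)$ will be the weights of the following polynomials. First, $f_\ell=x^{\langle\ell_1\rangle}y^{\langle\ell_2\rangle}$, where for $c\geq0$
$$x^{\langle c\rangle}=x_{n_1+1}^c,\quad x^{\langle -c\rangle}=x_{n_1}^c,\quad y^{\langle c\rangle}=y_{n_2}^c,\quad y^{\langle -c\rangle}=y_{n_2+1}^c.\eqno(1.11)$$
Next, when $d=1$ and $s>0$, put $r=n_2$, $\zeta_1=x_{r-2}y_{r-1}-x_{r-1}y_{r-2}$, $\zeta_2=x_{r+1}y_{r+2}-x_{r+2}y_{r+1}$ and
$$\begin{array}{l|l|l|l} &v^+&v^-&\mbox{both exist iff}\\ \hline
\ell_1,\ell_2>0&x_r^{\ell_1}y_{r-1}^{\ell_2}&x_{r+1}^{\ell_1}y_r^{\ell_2}&n_2<n\\
\ell_1\leq0&x_ry_{r-1}^{s-1}\zeta_1^{1-\ell_1}&x_{r-1}^{-\ell_1}y_r^{\ell_2}&n_1\geq2\\
\ell_2\leq0&x_r^{\ell_1}y_{r+1}^{-\ell_2}&y_rx_{r+1}^{s-1}\zeta_2^{1-\ell_2}&n_2\leq n-2\end{array}\eqno(1.12)$$
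An entry is omitted if it involves a variable whose index is outside $\ol{1,n}$.\psp

{\bf Theorem 1}. {\it Consider $sl(n,\F)$ with $n_1<n_2$. Let $\cB_\ell\neq0$, that is, $n_2<n$ or $\ell_2\geq0$.

(a) We have
$$\cB_\ell=\bigoplus_{0\leq j\leq s/2}\eta^j\cQ_{\ell[j]}\;\oplus\bigoplus_{j\geq0,\;j>s}\eta^j\cH_{\ell[j]},\eqno(1.13)$$
and every nonzero summand is indecomposable.

(b) If $s\leq0$, then $\cQ_\ell=\cH_\ell$ is irreducible with highest-weight vector $f_\ell$.

(c) If $s>0$, then $\cA_\ell\subset\cH_\ell\subset\cQ_\ell$ and $\cQ_\ell/\cH_\ell\cong\cA_\ell\cong\cH_{\ell[s]}$. The module $\cA_\ell$ is zero if $n_2=n$ and $\ell_1\geq2-d$, and is irreducible otherwise. For $d\geq2$, $\cC_\ell$ is irreducible with highest-weight vector $f_\ell$. For $d=1$, it is a direct sum of one or two non-isomorphic irreducible modules, whose highest weights are the weights of $v^\pm$.

(d) The submodules of $\cQ_\ell$ are $0$, $\cQ_\ell$, and the preimages in $\cH_\ell$ of the submodules of $\cC_\ell$.}\psp

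Part (b) is due to Luo and Xu, and we reprove it along the way. The theorem implies that $\cB_\ell$ is completely reducible exactly when $s\leq0$ if $n_2<n$, and exactly when $\ell_2\leq|\ell_1+d-1|$ if $n_2=n$.\psp

{\bf Theorem 2}. {\it Consider $o(2n,\F)$ with $n_1<n_2$, and let $\ell\in\mathbb Z$. Statements (a) and (d) of Theorem 1 hold. If $s\leq0$, then $\cQ_\ell=\cH_\ell$ is irreducible. If $s>0$, then $\cQ_\ell/\cH_\ell\cong\cA_\ell\cong\cH_{\ell[s]}$ is irreducible. In that case $\cC_\ell$ is irreducible and generated by $x^{\langle\ell\rangle}$ for $d\geq2$, while for $d=1$ it is the direct sum of two non-isomorphic irreducible modules generated by $x_{n_2}^\ell$ and $y_{n_2}^\ell$. All these irreducible modules are highest-weight modules for a suitable Borel subalgebra.}\psp

The statements in [LX1, LX3] on the absence of highest-weight vectors refer to the standard Borel subalgebra. The case $n_1=n_2$, left out of both theorems, is the Fock model of a compact dual pair, so there every $\cB_\ell$ is completely reducible [Ho1].

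Now let $\cG$ be $gl(n,\F)$, $o(2n,\F)$ or $o(2n+1,\F)$, and let $\cM$ be the $t$-th tensor power of $\cB$ (of $\cB[x_0]$ in the last case), $t\geq1$. We label the copies by a second index $\al\in\ol{1,t}$. In the linear and orthogonal cases respectively, put
$$\eta_{\al,\be}=\sum_{i=1}^nX_{i,\al}Y_{i,\be},\qquad \eta_{\al,\be}=\sum_{i=1}^n(X_{i,\al}Y_{i,\be}+X_{i,\be}Y_{i,\al})+X_{0,\al}X_{0,\be}.\eqno(1.14)$$
Here and below, terms with index $0$ occur only for $o(2n+1,\F)$. Starring every factor gives the Laplace operators $\cD_{\al,\be}$. Together with the operators (2.1) below, they span a Lie algebra $\cG'$ commuting with $\cG$. It is $gl(2t,\F)$ in the linear case and $sp(2t,\F)$ in the orthogonal case.

Put $m=2d+1$ for $o(2n+1,\F)$ and $m=2d$ otherwise. The {\it stable range} is
$$d\geq2t\;\mbox{ in the linear case},\qquad m>2t\;\mbox{ in the orthogonal case}.\eqno(1.15)$$
We say that {\it Howe duality holds on $\cM$} if every linear operator commuting with one of $\cG,\cG'$ agrees, on each finite-dimensional subspace, with an element of the enveloping algebra of the other.\psp

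{\bf Theorem 3}. {\it (a) Howe duality holds on $\cM$ in the stable range, and also when $m=0$.

(b) For orthogonal $\cG$ it fails in all other cases. For $gl(n,\F)$ with $t=1$ and $n\geq3$, it fails in the only other case $d=1$.}\psp

We do not decide the duality for $gl(n,\F)$ with $1\leq d<2t$ when $t\geq2$ or $n=2$.

Let $\cH(\lmd)$ be the space of $\cG'$-singular vectors of weight $\lmd$ in $\cM$, and let $\Lambda$ be the set of $\lmd$ with $\cH(\lmd)\neq0$. For $t=1$ these are the homogeneous solution spaces. Let $\Delta(\lmd)$ and $T(\lmd)$ be the generalized Verma module and the indecomposable tilting module of highest weight $\lmd$, for the parabolic subalgebra of $\cG'$ whose nilradical is spanned by the $\cD_{\al,\be}$.\psp

{\bf Theorem 4}. {\it In the stable range, each $\cH(\lmd)$ with $\lmd\in\Lambda$ is a highest-weight $\cG$-module (for a suitable Borel subalgebra). Their irreducible quotients $L_\lmd$ are pairwise non-isomorphic and include all composition factors. Moreover,
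$$\cM\cong\bigoplus_{\lmd\in\Lambda}T(\lmd)\otimes L_\lmd,\qquad [\cH(\lmd):L_\mu]=(T(\mu):\Delta(\lmd)),\eqno(1.16)$$
where the isomorphism is one of $\cG'$-modules and preserves $\cG$-weights.}\psp

The last multiplicities are computable from Kazhdan-Lusztig polynomials [S].

Several ideas come from earlier work. The bilinear form and its use with singular vectors are from [LX1]. The space $\cQ_\ell$ and the shape of (1.13) are analogues of the generalized harmonics and the Fischer decomposition on superspace of L\'avi\v{c}ka and \v{S}m\'id [LS], which followed Coulembier [C]. Generating subspaces of $\cH_\ell$ in certain degrees were found in [ZX, Z]. The induction for Theorem 3 and the rank computation for Theorem 4 are modelled on the cellular bases of Andersen, Stroppel and Tubbenhauer [AST]. Our main new step is to find the singular vectors of the quotient $\cM/\sum\eta_{\al,\be}\cM$. This quotient is dual to the solution space, so its singular vectors control the generators of that space.

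Section 2 contains the preliminaries. Section 3 proves Theorems 3(a) and 4. Sections 4 and 5 prove Theorems 1 and 2, and the corresponding parts of Theorem 3(b).

\section{Preparation}

Suppose that $\cG$ is orthogonal. Interchange $x_{i,\al}$ and $y_{i,\al}$ for $i\in J_3$, and renumber the indices so that $J_3$ precedes $J_1$. This preserves the spaces of operators $\cG$ and $\cG'$ and replaces $(n_1,n_2)$ by $(n-d,n)$. {\it So we assume $n_2=n$ in the orthogonal case from now on.}

Write $\cG'=\fk p^-\oplus\fk k\oplus\fk p^+$, where $\fk p^+$ and $\fk p^-$ are spanned by the $\eta_{\al,\be}$ and the $\cD_{\al,\be}$. In the linear case $\fk k$ is spanned by
$$\sum_{i=1}^nX_{i,\al}X_{i,\be}^*+\frac n2\delta_{\al,\be},\qquad\sum_{i=1}^nY_{i,\al}Y_{i,\be}^*+\frac n2\delta_{\al,\be}.\eqno(2.1)$$
In the orthogonal case it is spanned by the sums of these two operators and $X_{0,\al}X^*_{0,\be}+\frac12\delta_{\al,\be}$. The positive root vectors of $\cG'$ are those in $\fk p^-$ and those in $\fk k$ with $\al<\be$. The positive root vectors of $\cG$ are the $E_{i,j}$ with $i<j$ and the first operators in (1.5) and (1.6). Let $\cG_-$ be the span of the negative ones. A {\it singular vector} is a nonzero weight vector killed by all positive root vectors.

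Monomials are weight vectors for both algebras. On a monomial of ordinary degrees $a$ in the $x_{i,\al}$ and $b$ in the $y_{i,\al}$, the eigenvalue of $E_{i,i}$ is
$$-t-a-b\;\;(i\in J_1),\qquad a-b\;\;(i\in J_2),\qquad t+a+b\;\;(i\in J_3).\eqno(2.2)$$
The operator
$$\flat=\sum_{i,\al}(X_{i,\al}X_{i,\al}^*+Y_{i,\al}Y_{i,\al}^*)+\sum_\al X_{0,\al}X_{0,\al}^*\eqno(2.3)$$
differs by constants from the degree operator and from a central element of $\fk k$. We use the following finiteness property.\psp

(F) {\it Only finitely many monomials have $\cG$-weight at least $\nu$ and $\cG'$-weight at least $\mu$, for given $\nu,\mu$.}\psp

Indeed, $\sum_{J_1}E_{i,i}$ and $-\sum_{J_3}E_{i,i}$ are nonnegative on the positive roots of $\cG$. By (2.2), this bounds the exponents of the variables with index in $J_1\cup J_3$. Since $-\flat$ is nonnegative on the positive roots of $\cG'$, the remaining exponents are bounded too.

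The {\it order} of a monomial is its ordinary degree in the swapped variables. The {\it leading part} of a polynomial is its component of highest order. As in [LX1], define a symmetric form $(\cdot|\cdot)$ by making the monomials orthogonal and putting $(z^\gamma|z^\gamma)=(-1)^e\gamma!$ for a monomial $z^\gamma$ of order $e$. Then $X^*_{i,\al}$ and $Y^*_{i,\al}$ are the adjoints of $X_{i,\al}$ and $Y_{i,\al}$. So the adjoint $u\mapsto u^*$ preserves $\cG$ and $\cG'$ and exchanges opposite root spaces. By (F), the joint weight spaces are finite-dimensional. Hence $V^{\perp\perp}=V$ for every subspace $V$ spanned by joint weight vectors.

Write $\cM=\cW\otimes\cP$, where $\cW$ is generated by the variables with index in $J_1\cup J_3$ and $\cP$ by the others. The operators involving only the variables of $\cP$ form a subalgebra $\cG^0=gl(d,\F)$ or $o(m,\F)$ of $\cG$. Let $\eta^0_{\al,\be}$ and $\cD^0_{\al,\be}$ be the parts of $\eta_{\al,\be}$ and $\cD_{\al,\be}$ involving only these variables, and let $\cH^0\subset\cP$ be the common kernel of the $\cD^0_{\al,\be}$.

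We quote two classical results [KV, Ho1, Ho2, HTW]. They concern split algebras defined over $\mathbb Q$, so they hold over $\F$.\psp

(K1) Consider the polynomials in $x_{i,\al}$ ($i\in\ol{1,p}$, $\al\in\ol{1,t}$), with the variables in an initial set of rows swapped. Let $gl(p,\F)$ act by $\sum_\al X_{i,\al}X_{j,\al}^*$ and $gl(t,\F)$ by $\sum_iX_{i,\al}X^*_{i,\be}$. This space is a direct sum of tensor products of an irreducible highest-weight $gl(p,\F)$-module with a finite-dimensional irreducible $gl(t,\F)$-module, and no factor on either side is repeated. The same holds for $\cM$ under $\cG\oplus\cG'$ when $m=0$.\psp

(K2) In the stable range, $\cP$ is a completely reducible $\cG'$-module, and multiplication by the $\eta^0_{\al,\be}$ gives an isomorphism $S(\fk p^+)\otimes\cH^0\cong\cP$. The $\cG^0$-singular vectors of $\cH^0$ are polynomials in the $x_{i,\al}$ with $i\in\ol{n_1+1,n_1+t}$ and, in the linear case, the $y_{j,\al}$ with $j\in\ol{n_2-t+1,n_2}$.\psp

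For the rest of this section, let $t=1$, $d\geq1$, and $\cG=gl(n,\F)$ or $o(2n,\F)$. The center of $gl(n,\F)$ acts on $\cB_\ell$ by scalars, so $gl(n,\F)$ and $sl(n,\F)$ have the same submodules there. Put $\ol\cB_\ell=\cB_\ell/\eta\cB_{\ell[1]}$. The form pairs it perfectly with $\cH_\ell$ on each weight space.\psp

{\bf Lemma 2.1}. {\it The decomposition (1.13) holds and $\eta$ is injective. The form is nondegenerate on $\cQ_\ell$, and the orthogonal complement of $\cH_\ell$ in $\cQ_\ell$ is $\cA_\ell\subset\cH_\ell$. Moreover, $\ol\cB_\ell\cong\cQ_\ell/\cA_\ell$. If $s\leq0$, then $\cQ_\ell=\cH_\ell$. If $s>0$, then $\cD^s$ induces $\cQ_\ell/\cH_\ell\cong\cH_{\ell[s]}$.}

{\it Proof}. The operator $\eta$ is multiplication by $\sum_{J_2}x_iy_i\neq0$ plus an operator lowering the order. So it is injective, and its adjoint $\cD$ is surjective. By (F), $\cD$ is locally nilpotent. On $\cB_\ell$ we have $[\cD,\eta]=s+1$, whence
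$$\cD\eta^jf=j(s+j)\eta^{j-1}f\qquad\mbox{for } f\in\cH_\ell.\eqno(2.4)$$
This gives $\cA_\ell\subset\cH_\ell$.

Define $\Omega=s^2-4\eta\cD$ on $\cB_\ell$. It is self-adjoint and commutes with $\cG$, $\eta$ and $\cD$. Filter $\cB_\ell$ by the kernels of the powers of $\cD$. Then $\cD^j$ identifies $\ker\cD^{j+1}/\ker\cD^j$ with $\cH_{\ell[j]}$, on which $\Omega$ is the scalar $(s-2j)^2$. Two indices $j\neq j'$ give the same scalar exactly when $j+j'=s$. So $\cB_\ell$ is the orthogonal direct sum of the generalized eigenspaces $V_j(\ell)$ for $(s-2j)^2$, with $j$ running over the indices in (1.13).

The space $V_0(\ell)$ equals $\cH_\ell$ if $s\leq0$. If $s>0$, it is an extension of $\cH_{\ell[s]}$ by $\cH_\ell$, with quotient map $\cD^s$. In both cases $V_0(\ell)=\ker(\eta\cD)^2=\cQ_\ell$, and the form is nondegenerate on it.

Both $\cD^j\eta^j$ on $V_0(\ell[j])$ and $\eta^j\cD^j$ on $V_j(\ell)$ are polynomials in $\Omega$ whose only eigenvalue is $\prod_{i=1}^ji(s-2j+i)$. This is nonzero for the indices in (1.13). Hence $V_j(\ell)=\eta^j\cQ_{\ell[j]}$, which proves (1.13).

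Let $s>0$. An element $f\in\cQ_\ell$ is orthogonal to $\cA_\ell$ exactly when $\cD^sf$ is orthogonal to $\cH_{\ell[s]}$. The form is nondegenerate on $\cH_{\ell[s]}=\cQ_{\ell[s]}$, so this means $f\in\cH_\ell$. Thus $\cA_\ell$ and $\cH_\ell$ are each other's orthogonal complements in $\cQ_\ell$, as is also true for $s\leq0$. Finally, $\eta\cB_{\ell[1]}$ is the orthogonal complement of $\cH_\ell$ in $\cB_\ell$. So it is the sum of $\cA_\ell$ and the $V_j(\ell)$ with $j>0$. $\Box$\psp

In particular, $\cC_\ell$ is a submodule of $\ol\cB_\ell$ and carries a nondegenerate form.\psp

{\bf Lemma 2.2}. {\it Suppose that $v_1,...,v_p$ are all the singular vectors of $\ol\cB_\ell$ up to scalars, that they lie in $\cC_\ell$, and that $(v_i|v_i)\neq0$.

(i) $\cC_\ell$ is the direct sum of the $U(\cG)v_i$, which are irreducible and pairwise non-isomorphic.

(ii) Suppose also that $\cA_\ell$ is irreducible, and that either $p=1$ or no $U(\cG)v_i$ embeds in $\cB$. Then every nonzero submodule of $\cQ_\ell$ contains $\cA_\ell$, and every proper submodule lies in $\cH_\ell$.}

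{\it Proof}. By (F), every nonzero subquotient of $\cB_\ell$ has a maximal weight, hence a singular vector. The $v_i$ have distinct weights, because there are only finitely many singular lines.

A singular vector of $\cC_\ell$ is orthogonal to $\cG_-\cC_\ell$, so no $v_j$ lies in $\cG_-\cC_\ell$. Hence $v_i$ is the only singular vector of $U(\cG)v_i$. This module is therefore irreducible, and the form is nondegenerate on it. The orthogonal complement of $\sum U(\cG)v_i$ in $\cC_\ell$ has no singular vector, so it is zero. This proves (i).

Let $N\neq0$ be a submodule of $\cQ_\ell$ not containing $\cA_\ell$. Then $N$ embeds in $\ol\cB_\ell$. So it contains a vector $w\in\cH_\ell$ lifting some $v_i$, with $U(\cG)w\cong U(\cG)v_i$. By hypothesis this forces $p=1$. Then $\cH_\ell=\cA_\ell\oplus U(\cG)w$, so $\dim\cH_\ell/\cG_-\cH_\ell\geq2$. But this quotient is dual to the span of the singular vectors of $\ol\cB_\ell$, which has dimension 1. This contradiction proves the first assertion of (ii). The second follows by taking orthogonal complements. $\Box$

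\section{The Stable Range}

In this section $t$ is arbitrary and (1.15) holds. Put $K_+=\ol{1,n_1+t}$. Put $K_-=\ol{n_2-t+1,n}$ in the linear case and $K_-=\emptyset$ in the orthogonal case. These sets are disjoint. Define
$$\xi=\sum_{i\in K_+}E_{i,i}-\sum_{i\in K_-}E_{i,i}=\sum_{i=1}^n\xi_iE_{i,i},\eqno(3.1)$$
and split $\cG=\fk u^-\oplus\fk l\oplus\fk u$ according to the sign of the eigenvalues of ${\rm ad}\,\xi$.

The operator $\flat-\xi$ defines a nonnegative grading of $\cM$, which we call the {\it defect}. The variables $x_{i,\al}$, $y_{i,\al}$, $x_{0,\al}$ have defects $1-\xi_i$, $1+\xi_i$, $1$; in particular, the swapped variables have defect zero. The subspace $\cS$ of defect zero consists of the polynomials in the $x_{i,\al}$ $(i\in K_+)$ and $y_{j,\al}$ $(j\in K_-)$.

Both $\fk u$ and $\fk p^-$ lower the defect, so they kill $\cS$. The algebras $\fk l$ and $\fk k$ preserve $\cS$. Apply (K1) to the $x$-variables and, with the order of the rows reversed, to the $y$-variables. This gives
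$$\cS=\bigoplus_\lmd S_\lmd\otimes F_\lmd,\eqno(3.2)$$
where the $S_\lmd$ are pairwise non-isomorphic irreducible highest-weight $\fk l$-modules, and $F_\lmd$ is the finite-dimensional irreducible $\fk k$-module of highest weight $\lmd$. Let $v_\lmd$ be the joint highest-weight vector of $S_\lmd\otimes F_\lmd$, and let $\nu(\lmd)$ be its $\cG$-weight. The summands are mutually orthogonal, so $(v_\lmd|v_\lmd)\neq0$.

Put $\cI=\fk p^+\cM$ and $\cR=\cW\otimes\cH^0$. The operator $\eta_{\al,\be}$ is multiplication by $\eta^0_{\al,\be}$ plus an operator lowering the order. By (K2) and induction on the order, the action map is an isomorphism
$$S(\fk p^+)\otimes\cR\cong\cM.\eqno(3.3)$$
In particular $\cM=\cR\oplus\cI$. Moreover, the leading part of an element of $\cI$ lies in the ideal $\cI^0$ generated by the $\eta^0_{\al,\be}$, and $\cI^0\cap\cR=0$.\psp

{\bf Lemma 3.1}. {\it If $f\in\cM$ and $\fk uf\subset\cI$, then $f\in\cS+\cI$.}

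{\it Proof}. We may assume that $0\neq f\in\cR$ is homogeneous for the defect. The algebra $\fk u\cap\cG^0$ preserves $\cR$, so it kills $f$. In a finite-dimensional irreducible $\cG^0$-module, the vectors killed by $\fk u\cap\cG^0$ are generated from the highest-weight vector by $\fk l\cap\cG^0$. Hence (K2) gives
$$f\in\cW\otimes(\cS\cap\cP)\subset\cR.$$
Let $f_0$ be the leading part of $f$.

In the linear case, take $i\in J_1$, $p\in J_3$, $j\in K_-\cap J_2$ and $k\in K_+\cap J_2$. Then $\fk u$ contains
$$E_{i,j}=\sum_\al(\ptl_{x_{i,\al}}\ptl_{x_{j,\al}}-y_{j,\al}\ptl_{y_{i,\al}}),\qquad E_{k,p}=\sum_\al(x_{k,\al}\ptl_{x_{p,\al}}-\ptl_{y_{p,\al}}\ptl_{y_{k,\al}}).$$
The second-order terms lower the order, and the others preserve it. So $\sum_\al y_{j,\al}\ptl_{y_{i,\al}}f_0$ and $\sum_\al x_{k,\al}\ptl_{x_{p,\al}}f_0$ lie in $\cI^0$. They also lie in $\cW\otimes(\cS\cap\cP)$, so they vanish. The $t\times t$ matrices $(y_{j,\al})$ and $(x_{k,\al})$ have nonzero determinants. Hence $\ptl_{y_{i,\al}}f_0=\ptl_{x_{p,\al}}f_0=0$ for all $\al$.

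In the orthogonal case, $\fk u$ contains $\sum_\al(\ptl_{x_{i,\al}}\ptl_{y_{k,\al}}-x_{k,\al}\ptl_{y_{i,\al}})$ for $i\in J_1$ and $k\in K_+\cap J_2$. The same argument gives $\ptl_{y_{i,\al}}f_0=0$.

In both cases $f_0\in\cS$. Thus $f$ has defect zero. $\Box$\psp

{\bf Lemma 3.2}. {\it The set $\Lambda$ is the index set of (3.2), and $\cH(\lmd)=U(\cG)v_\lmd$. The $\cG$-singular vectors of $\cM$ have weights among the $\nu(\lmd)$, and those of weight $\nu(\lmd)$ span $U(\cG')v_\lmd$.}

{\it Proof}. Let $\cH=\cI^\perp$ be the common kernel of $\fk p^-$. By Lemma 3.1,
$$(\fk u^-\cH)^\perp=\{f\mid\fk uf\subset\cI\}=\cS+\cI.$$
So $\fk u^-\cH=\cH\cap\cS^\perp$, which is the part of $\cH$ of positive defect. Induction on the defect gives $\cH=U(\cG)\cS$.

Next put $\cI_j=(\fk p^+)^j\cM$. By (3.3), $\cI_j/\cI_{j+1}\cong S^j(\fk p^+)\otimes\cM/\cI$ as $\cG$-modules. If $f\in\cI_j$ is killed by $\fk u$, Lemma 3.1 gives $f\in S^j(\fk p^+)\cS+\cI_{j+1}$. The first summand is killed by $\fk u$, so we may subtract and repeat. For $f$ of fixed defect the process stops, because $\cI_j$ has defect at least $2j$. Hence the common kernel of $\fk u$ is $\cM^{\fk u}=U(\cG')\cS$.

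Thus $U(\cG)\otimes\cS\to\cH$ is a surjection of completely reducible $\fk k$-modules, and $U(\cG')\otimes\cS\to\cM^{\fk u}$ is a surjection of completely reducible $\fk l$-modules. Both are surjective on the highest-weight vectors of each weight. The lemma now follows from (3.2). $\Box$\psp

{\it Proof of Theorem 3(a)}. For $m=0$, use (K1) and the Jacobson density theorem. In the stable range, let $(\fk a,\fk b)$ be $(\cG,\cG')$ or $(\cG',\cG)$. Put $\theta_\cG=\xi$ and $\theta_{\cG'}=-\flat$. Each is nonnegative on the positive roots of its algebra, and $-\theta_{\fk a}-\theta_{\fk b}$ is the defect. Their centralizers $\fk a_0,\fk b_0$ are $\fk l$ and $\fk k$ in the appropriate order.

Let $\phi$ commute with $\fk b$. Let $N$ be a finite sum of $\fk a$-weight spaces of $\cM$, and denote its $\fk b$-weight spaces by $N_\mu$. Let $\Gamma$ be a finite set of $\fk b$-weights of $N$ that contains every weight of $N$ greater than one of its members. By (F), $N_\Gamma=\bigoplus_{\mu\in\Gamma}N_\mu$ is finite-dimensional, and every finite-dimensional subspace of $\cM$ lies in such a space. We show by induction on $|\Gamma|$ that $\phi$ agrees on $N_\Gamma$ with an element of $U(\fk a)$.

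Among the elements of $\Gamma$ on which $\theta_{\fk b}$ is smallest, choose a minimal one $\mu$. It is minimal in $\Gamma$. By induction, after subtracting an element of $U(\fk a)$, we may assume that $\phi$ kills $N_{\mu'}$ for all other $\mu'\in\Gamma$.

Let $Z$ be the span of the $\fk b$-singular vectors of weight $\mu$ in $\cM$. Then $\phi(N_\mu)\subset Z$. Also $\phi$ kills the part of $N_\mu$ reached from higher weights by negative root vectors of $\fk b$, and the orthogonal complement of that part in $N_\mu$ is $Z\cap N$. If $Z=0$, we are done. Otherwise $Z=U(\fk a)v$ for some $v=v_\lmd$, by Lemma 3.2. So there are finitely many $u_i,u_i'\in U(\fk a)$ with
$$\phi(f)=\sum_i(f|u_iv)\,u_i'v\qquad\mbox{for } f\in N_\Gamma.\eqno(3.4)$$
Here both sides vanish on $N_{\mu'}$ for $\mu'\neq\mu$.

Choose a finite sum $V$ of joint weight spaces, with $\fk b$-weights in $\Gamma$, containing every $u_i^*N_\Gamma$. A polynomial in the Cartan subalgebra of $\fk a$ projects $V$ onto its part $V'$ having the $\fk a$-weight of $v$. By the choice of $\mu$, the defect on $V'$ is at most that of $v$. Hence $V'\subset\cS$.

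By (3.2) and the density theorem, an element of $U(\fk a_0)$ acts on $V'$ as the projection onto $S_\lmd\otimes F_\lmd$. The image has the $\fk a$-weight of $v$, so it lies in $U(\fk b_0)v$. Its $\fk b$-weights belong to $\Gamma$ and are at most $\mu$, so the image lies in $\F v$. Both projections are orthogonal. After rescaling their composite, we obtain $e\in U(\fk a)$ with $ef=(f|v)v$ for all $f\in V$. By (3.4), $\phi=\sum_iu_i'eu_i^*$ on $N_\Gamma$. $\Box$\psp

{\it Proof of Theorem 4}. By Lemma 3.2, $\cH(\lmd)$ is a highest-weight module generated by the non-isotropic vector $v_\lmd$. So $L_\lmd$ is its quotient by the radical of the form. The highest weights $\nu(\lmd)$ are distinct.

Let $\nabla(\lmd)$ be the dual of $\Delta(\lmd)$. We use the standard properties of tilting modules in parabolic category $\cal O$ [Hu, S]. They are stable under tensoring with finite-dimensional modules, and they are direct sums of the self-dual modules $T(\mu)$. For a tilting module $T$, we have $\dim{\rm Hom}(\Delta(\lmd),T)=(T:\Delta(\lmd))$, and all maps $\Delta(\lmd)\to T$ and $T\to\nabla(\lmd)$ factor through $T(\lmd)$. An endomorphism of $T(\lmd)$ that is nonzero on the highest weight is invertible. Hence the multiplicity of $T(\lmd)$ as a summand of $T$ is the rank of the composition pairing
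$${\rm Hom}(\Delta(\lmd),T)\times{\rm Hom}(T,\nabla(\lmd))\to{\rm Hom}(\Delta(\lmd),\nabla(\lmd))=\F.\eqno(3.5)$$

By (K2), each $\cG^0$-weight space of $\cP$ is a direct sum of irreducible generalized Verma modules, which are tilting. By (2.2), the weight spaces of $\cW$ for the $E_{i,i}$ are finite-dimensional $\cG'$-modules. So each $\cG$-weight space $\cM^\nu$ is a direct sum of tilting modules.

The form identifies $\cM^\nu$ with its dual. It turns (3.5) for $\cM^\nu$ into the restriction of $(\cdot|\cdot)$ to $\cH(\lmd)^\nu$, whose rank is $\dim L_\lmd^\nu$. This proves the isomorphism in (1.16). Applying ${\rm Hom}(\Delta(\lmd),-)$ gives
$${\rm ch}\,\cH(\lmd)=\sum_\mu(T(\mu):\Delta(\lmd))\,{\rm ch}\,L_\mu.$$
The sum is finite, since $\mu$ must lie in the block of $\lmd$. The characters of the $L_\mu$ are linearly independent, so the remaining assertions follow. $\Box$

\section{The $sl(n,\F)$-Variation}

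We prove Theorem 1. Let $t=1$ and $\cB_\ell\neq0$. For $s>0$ we have $\ell[s]=(1-d-\ell_2,1-d-\ell_1)$, so $\cB_{\ell[s]}=0$ exactly when $n_2=n$ and $\ell_1\geq2-d$. By Lemma 2.1, it remains to check the hypotheses of Lemma 2.2, first for $s\leq0$ and then for $s>0$, and to see that $p=1$ whenever $\cA_\ell=0$.\psp

{\it Case 1}. $d\geq2$.\psp

This is the stable range. By Lemma 3.1, every singular vector of $\ol\cB_\ell$ lies in the image of $\cS\cap\cB_\ell$. That space embeds in $\ol\cB_\ell$ and is an irreducible $\fk l$-module by (3.2). Its highest-weight vector is $f_\ell$. This is a monomial in $\cH_\ell$, so it is non-isotropic. Thus Lemma 2.2 applies with $p=1$ for every $\ell$.\psp

{\it Case 2}. $d=1$.\psp

Here $r=n_2=n_1+1$, $s=\ell_1+\ell_2$ and
$$\eta=x_ry_r+\eta_1+\eta_3,\qquad\eta_1=\sum_{i\in J_1}y_i\ptl_{x_i},\quad\eta_3=\sum_{k\in J_3}x_k\ptl_{y_k}.$$
By induction on the order, the monomials of $\cB_\ell$ not divisible by $x_ry_r$ give a basis of $\ol\cB_\ell$. In the quotient, $x_ry_rg=-(\eta_1+\eta_3)g$. A weight vector is therefore $x_r^jg$ or $y_r^jg$ with $g\in\cW$.

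The substitution $x_i\leftrightarrow y_{n+1-i}$ exchanges the roles of $J_1$ and $J_3$ and preserves the positive root vectors up to sign. We call it the {\it mirror symmetry}. The computation below allows either set to be empty, so it suffices to find the singular vectors $f=x_r^jg$ with $j\geq0$. We use the classical fact [Ho2] that the $gl(n_1,\F)$-singular vectors of fixed bidegree in the variables indexed by $J_1$ are the multiples of the products
$$x_{r-1}^by_{r-1}^c\zeta_1^e.\eqno(4.1)$$
Such a product is determined by its weight and bidegree.

For $k\in J_3$ we have $E_{r,k}f=x_r^{j+1}\ptl_{x_k}g$, so $\ptl_{x_k}g=0$. The operators $E_{k,k'}$ with $k<k'$ in $J_3$ then force $g=g_1y_{r+1}^e$, where $g_1$ involves only variables indexed by $J_1$. For $i\in J_1$,
$$E_{i,r}=\ptl_{x_i}\ptl_{x_r}-y_r\ptl_{y_i}.\eqno(4.2)$$
If $j=0$, this gives $\ptl_{y_i}g_1=0$, so $g_1$ is a multiple of a power of $x_{r-1}$. If $j>0$, the condition $E_{i,r}f=0$ reads
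$$(j\ptl_{x_i}+(\eta_1+\eta_3)\ptl_{y_i})g=0\qquad\mbox{for } i\in J_1.\eqno(4.3)$$

Suppose $e>0$. The coefficient of $x_{r+1}$ in (4.3) gives $\ptl_{y_i}g_1=0$, and then $\ptl_{x_i}g_1=0$. So $g_1$ is constant.

Suppose $e=0$, so that $g$ has degree $\ell_2\geq0$ in $y$. Multiplying (4.3) by $y_i$ and summing gives $(j+\ell_2)\eta_1g=0$, so $\eta_1g=0$. Since $[\ptl_{y_i},\eta_1]=\ptl_{x_i}$, equation (4.3) becomes $(j-1)\ptl_{x_i}g=0$. By (4.1), up to a scalar, either $g$ is a power of $y_{r-1}$, or $j=1$ and $g$ is a power of $y_{r-1}$ times a power of $\zeta_1$.

Conversely, all these vectors satisfy the equations. Thus the singular vectors are
$$x_{r-1}^cy_{r+1}^e,\quad x_r^jy_{r+1}^e,\quad x_r^jy_{r-1}^c,\quad x_ry_{r-1}^c\zeta_1^{e+1}\qquad(j\geq1;\;c,e\geq0)\eqno(4.4)$$
and their mirror images. Sort them by degree. If $s\leq0$, the only one in $\ol\cB_\ell$ is the monomial $f_\ell\in\cH_\ell$, and Lemma 2.2(i) gives (b). If $s>0$, they are the vectors $v^\pm$ of (1.12). At least one of them exists, and only one exists when $\cA_\ell=0$. Three points remain to be checked for $s>0$.

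{\it First, $v^\pm\in\cC_\ell$.} Otherwise $v^\pm$ would map to a singular vector of $\ol\cB_\ell/\cC_\ell\cong\cH_{\ell[s]}$, and so have the weight of $f_{\ell[s]}$. But the eigenvalues of $E_{r,r}$ on $v^-$, $f_{\ell[s]}$ and $v^+$ satisfy
$$-\max(\ell_2,1)<\max(-\ell_2,0)-\max(-\ell_1,0)<\max(\ell_1,1).$$

{\it Second, $v=v^\pm$ is non-isotropic in $\cC_\ell$.} Let $\fk m=gl(n_1,\F)\oplus\F E_{r,r}\oplus gl(n-r,\F)$ be the block diagonal subalgebra. It acts locally finitely and completely reducibly. The weight of $v$ fixes the power of $x_r$ or $y_r$. By (2.2), it also excludes all variables indexed by one of $J_1,J_3$. So by (4.1) or its mirror image, $v$ is the only $\fk m$-singular vector of its weight in $\ol\cB_\ell$, up to a scalar. Its weight space in $\cC_\ell$ is thus spanned by $v$ and vectors in $\cG_-\cC_\ell$, which are orthogonal to $v$. Nondegeneracy gives $(v|v)\neq0$.

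{\it Third, if both $v^\pm$ exist, neither $U(\cG)v^\pm$ embeds in $\cB$.} These modules are irreducible by Lemma 2.2(i). By (1.12) and (2.2), the eigenvalue of $E_{r-1,r-1}-E_{r,r}$ on $v^-$ is a nonnegative integer. So a power of $E_{r,r-1}$ kills $v^-$. But
$$E_{r,r-1}=-x_{r-1}x_r-y_{r-1}\ptl_{y_r}\eqno(4.5)$$
is injective on $\cB$. This settles $v^-$, and the mirror argument settles $v^+$ when $r<n$.

If $r=n$, then $\ell_1\leq0$, and $E_{r-2,r-2}$ has eigenvalue $\ell_1-2<-1$ on $v^+$. On the other hand, by (4.2), the leading part of a singular vector of $\cB$ does not involve any $y_i$ with $i\in J_1$. That leading part is $gl(n_1,\F)$-singular, so it involves only $x_{r-1}$ among the variables indexed by $J_1$. Hence $E_{r-2,r-2}$ has eigenvalue $-1$ on it. So no singular vector of $\cB$ has the weight of $v^+$.

Lemma 2.2 now gives (c) and (d). Each nonzero $\cQ_\ell$ is irreducible or has the unique minimal submodule $\cA_\ell$, so it is indecomposable. This completes the proof of Theorem 1. $\Box$\psp

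By Theorem 1, $\cB_\ell$ fails to be completely reducible exactly when some $j\geq0$ satisfies $2j<s$ and $\cA_{\ell[j]}\neq0$. For $n_2=n$ this requires $j\geq\max(0,\ell_1+d-1)$, and such a $j$ exists exactly when $\ell_2>|\ell_1+d-1|$. This gives the criterion stated in the introduction.

As an example, take $n=3$, $(n_1,n_2)=(2,3)$ and $\ell=(0,1)$. The module $\cH_\ell$ has only two singular vectors, $y_3$ and $\eta(x_2)$, but three composition factors. The third comes from $x_3(x_1y_2-x_2y_1)$, which is singular only modulo $\cA_\ell$.\psp

{\it Proof of Theorem 3(b) for $gl(n,\F)$}. Let $t=d=1$ and $n\geq3$. Both $v^\pm$ exist for $\ell=(1,1)$ if $n_2<n$, and for $\ell=(0,1)$ if $n_2=n$. Lift them to weight vectors $h^\pm\in\cH_\ell$. By (2.4), the spaces $\F[\eta]h^\pm$ are isomorphic $\cG'$-modules, and the form is nondegenerate on them. Compose the orthogonal projection onto $\F[\eta]h^+$ with this isomorphism. The result commutes with $\cG'$ and sends $h^+$ to $h^-$. But $h^-\notin U(\cG)h^+$, because $v^+$ and $v^-$ generate different summands of $\cC_\ell$. $\Box$

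\section{The Orthogonal Variations}

Recall that we have arranged $n_2=n$. The standard Borel subalgebra in these coordinates is the suitable one in Theorems 2 and 4.

We prove Theorem 2, so let $t=1$. As in Section 4, it suffices to check the hypotheses of Lemma 2.2. For $s>0$ we have $\ell[s]<0$, so $\cH_{\ell[s]}$ contains a power of $x_{n_1}$ and $\cA_\ell\neq0$.\psp

{\it Case 1}. $d\geq2$.\psp

This is the stable range. By Lemma 3.1 and (3.2), the only singular vector of $\ol\cB_\ell$ is $x^{\langle\ell\rangle}$. It is a monomial in $\cH_\ell$, so Lemma 2.2 applies with $p=1$.\psp

{\it Case 2}. $d=1$.\psp

Here $s=\ell$, and a weight vector of $\ol\cB_\ell$ is $x_n^jg$ or $y_n^jg$ with $g\in\cW$. The substitution $x_n\leftrightarrow y_n$ commutes with $\eta$ and preserves $\cG$ and its Borel subalgebra. So it suffices to consider a singular vector $x_n^jg$ with $j\geq0$.

For $i<n$, the positive root vector $\ptl_{x_i}\ptl_{y_n}-x_n\ptl_{y_i}$ gives $\ptl_{y_i}g=0$. The $E_{i,i'}$ with $i<i'<n$ then force $g=x_{n-1}^c$, up to a scalar. Finally $E_{n-1,n}$ gives $jc=0$. Thus the singular vectors are $x_{n-1}^{-\ell}$ for $\ell\leq0$, and $x_n^\ell,y_n^\ell$ for $\ell>0$. All are monomials in $\cH_\ell$, so Lemma 2.2(i) applies.

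For $\ell>0$, the eigenvalue of $E_{n-1,n-1}-E_{n,n}$ on $y_n^\ell$ is $\ell-1\geq0$. So a power of $E_{n,n-1}$ kills $y_n^\ell$ in $\cC_\ell$, whereas $E_{n,n-1}$ is injective on $\cB$ by (4.5). Hence the summand generated by $y_n^\ell$ does not embed in $\cB$. By the substitution above, neither does the other summand. Lemma 2.2(ii) completes the proof of Theorem 2. $\Box$\psp

{\it Proof of Theorem 3(b) for orthogonal $\cG$}. Let $1\leq m\leq2t$, and put
$$v=\det(x_{i,\al})_{i\in J_2,\;\al\in\ol{1,d}},$$
with $v=1$ if $d=0$. The positive root vectors involving an index in $J_1$ kill $\cP$. The others either kill $v$ term by term or replace a row of the determinant by another row. So $v$ is $\cG$-singular.

Suppose $m=2d$. The involution $\sigma$ interchanging $x_{n,\al}$ and $y_{n,\al}$ for all $\al$ commutes with $\cG'$. The weights of $v$ and $\sigma v$ differ only in the last coordinate, by 2. Such a difference is not a sum of positive roots of $o(2n,\F)$. Hence $\sigma v\notin U(\cG)v$.

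Suppose $m=2d+1$, so that $d+1\leq t$. Put
$$v'=\det(x_{i,\al})_{i\in J_2\cup\{0\},\;\al\in\ol{1,d+1}}.$$
For the same reason as above $v'$ is $\cG$-singular, and it has the same weight as $v$. So the vectors of this weight in $U(\cG)(v+v')$ are the multiples of $v+v'$. The involution $\sigma$ changing the signs of all $x_{0,\al}$ commutes with $\cG'$, and $\sigma(v+v')=v-v'\notin U(\cG)(v+v')$.

In both cases Howe duality fails. $\Box$

\vspace{0.8cm}
\noindent{\Large\bf References}

\begin{description}
\item[{[AST]}] H. H. Andersen, C. Stroppel and D. Tubbenhauer, Cellular structures using $U_q$-tilting modules, {\it Pacific J. Math.} {\bf 292} (2018), 21--59.
\item[{[B1]}] Z. Bai, Gelfand-Kirillov dimensions of the $\mathbb Z^2$-graded oscillator representations of $sl(n)$, arXiv:1501.04774.
\item[{[B2]}] Z. Bai, Gelfand-Kirillov dimensions of the $\mathbb Z$-graded oscillator representations of $o(n,\mathbb C)$ and $sp(2n,\mathbb C)$, arXiv:1501.04781.
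\item[{[C]}] K. Coulembier, The orthosymplectic superalgebra in harmonic analysis, arXiv:1208.3827.
\item[{[Ho1]}] R. Howe, Remarks on classical invariant theory, {\it Trans. Amer. Math. Soc.} {\bf 313} (1989), 539--570.
\item[{[Ho2]}] R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, {\it Israel Math. Conf. Proc.} {\bf 8} (1995), 1--182.
\item[{[HTW]}] R. Howe, E.-C. Tan and J. F. Willenbring, Stable branching rules for classical symmetric pairs, {\it Trans. Amer. Math. Soc.} {\bf 357} (2005), 1601--1626.
\item[{[Hu]}] J. E. Humphreys, {\it Representations of Semisimple Lie Algebras in the BGG Category $\cal O$}, Amer. Math. Soc., 2008.
\item[{[KV]}] M. Kashiwara and M. Vergne, On the Segal-Shale-Weil representations and harmonic polynomials, {\it Invent. Math.} {\bf 44} (1978), 1--47.
\item[{[LS]}] R. L\'avi\v{c}ka and D. \v{S}m\'id, Fischer decomposition for polynomials on superspace, arXiv:1508.03426.
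\item[{[LX1]}] C. Luo and X. Xu, Oscillator variations of the classical theorem on harmonic polynomials, arXiv:1012.2931.
\item[{[LX2]}] C. Luo and X. Xu, $\mathbb Z^2$-graded oscillator representations of $sl(n)$, {\it Comm. Algebra} {\bf 41} (2013), 3147--3173.
\item[{[LX3]}] C. Luo and X. Xu, $\mathbb Z$-graded oscillator generalizations of the classical theorem on harmonic polynomials, {\it J. Lie Theory} {\bf 23} (2013), 979--1003.
\item[{[S]}] W. Soergel, Character formulas for tilting modules over Kac-Moody algebras, {\it Represent. Theory} {\bf 2} (1998), 432--448.
\item[{[Z]}] H. Zhang, Non-canonical oscillator representations of orthogonal Lie algebras and Pfaffian varieties, arXiv:2610.25157.
\item[{[ZX]}] H. Zhang and X. Xu, Orthogonal oscillator representations, Laplace equations and intersections of determinantal varieties, arXiv:2412.07569.
\end{description}
\end{document}
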